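\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\fair}{u_{\mathrm{Fair}}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\wone}{\mathrm{W[1]}}
\newcommand{\fknap}{\textsc{Fair Knapsack}}

\title{Hardness of Fair Knapsack: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of selecting items, within a budget, so as to maximize the Nash welfare of a group of voters. Fluschnik, Skowron, Triphaus, and Wilker proved this problem $\np$-hard for single-peaked single-crossing preferences with unit costs and utilities in $\{0,\ldots,6\}$. We give a short proof, consisting of one application of the AM--GM inequality and two families of linear equations. It needs only the utilities $\{0,1,2,3\}$. We also show that $\{0,1,2\}$ suffices, reprove $\wone$-hardness for the number of voters, and clarify the role of ties in the single-crossing condition.
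\end{abstract}

\section{Introduction}\label{sec:intro}

In a multiagent knapsack problem, a group of \emph{voters} spends a common budget on \emph{items} that they value differently. Fluschnik et al.~\cite{FSTW} call a selection \emph{fair} if it maximizes the Nash welfare. Their main theorem says that the usual domain restrictions do not help to compute such a selection: the problem is $\np$-hard on profiles that are both single-peaked and single-crossing, with unit costs and utilities in $\{0,\ldots,6\}$.

Their reduction starts from exact cover and arranges that a cover gives all voters almost the same utility. To this end, each set becomes two items in mirrored positions, and there are three families of voters. The proof evaluates each family, argues that only the totals $6k$ and $6k+1$ can occur (where $k$ is the size of a cover), and shows by a minimal-index argument that the selection is mirror-symmetric.

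Our observation is that the voters need not be balanced. Two groups of suitable \emph{sizes} with complementary utilities enforce a linear equation with any desired right-hand side. With this freedom, exact cover can be written down directly in terms of how many items are selected from each prefix of the axis. Our contributions are the following (see also Table~\ref{tab:results}).

\begin{enumerate}[(1)]
\item We prove the main theorem of~\cite{FSTW}, from the same exact cover problem and with utilities in $\{0,1,2,3\}$. The entire proof is in Section~\ref{sec:main}; nothing after it is needed.
\item With one more estimate we lower the utilities to $\{0,1,2\}$. As noted in~\cite{FSTW}, the method of Peters~\cite{Pet} solves the single-peaked unit-cost case with utilities $\{0,1\}$ in polynomial time, so no gap remains.
\item We give a short proof of the other principal result of~\cite{FSTW}, $\wone$-hardness for the number of voters and the budget, and extend it to the restricted domains.
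\end{enumerate}

One convention needs care. We call a profile single-crossing if it is so after breaking ties. This is what the proof in~\cite{FSTW} establishes, since it checks only that each voter's utilities are monotone along the axis. The definition printed there does not break ties. Under that literal reading, the problem with bounded utilities is solvable in polynomial time (Proposition~\ref{prop:ties}), so the theorem cannot hold in that sense unless $\mathrm{P}=\np$. Hardness for unary utilities holds under either reading (Proposition~\ref{prop:noties}).

\begin{table}[t]
\centering
\caption{\fknap{} with unit costs on single-peaked single-crossing profiles, under the two conventions for ties.}
\label{tab:results}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Utilities & ties may be broken & ties may not be broken\\
\midrule
$\{0,1\}$ & P~\cite{Pet,FSTW} & P (Prop.~\ref{prop:ties})\\
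$\{0,1,2\}$ & $\np$-hard (Thm.~\ref{thm:two}) & P (Prop.~\ref{prop:ties})\\
$\{0,\ldots,d\}$, fixed $d\geq 3$ & $\np$-hard (Thm.~\ref{thm:main}; \cite{FSTW} for $d\geq 6$) & P (Prop.~\ref{prop:ties})\\
unary & $\np$-hard~\cite{FSTW} & $\np$-hard (Prop.~\ref{prop:noties})\\
\bottomrule
\end{tabular}
\end{table}

\section{The Model}\label{sec:model}

We write $[j]=\{1,\ldots,j\}$. There are a set $V$ of $n$ voters and a set $A$ of $m$ items. For a function $f$ on $A$ and a set $S\subseteq A$, let $f(S)=\sum_{a\in S}f(a)$. Each item $a$ has a cost $c(a)$, and each voter $v$ has a utility function $u_v$ on $A$ with nonnegative integer values. Given a budget $B$, a \emph{knapsack} is a set $S\subseteq A$ with $c(S)\leq B$. Its \emph{Nash welfare} is
\[
\fair(S)=\prod_{v\in V}\bigl(1+u_v(S)\bigr).
\]
We prove hardness of the following decision problem, and hence of maximizing $\fair$.

\begin{center}
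\begin{tabular}{@{}ll@{}}
\multicolumn{2}{@{}l}{\fknap}\\
\textbf{Input:} & Voters, items, utilities, costs, a budget $B$, and an integer $W$ in binary.\\
\textbf{Question:} & Is there a knapsack $S$ with $\fair(S)\geq W$?
\end{tabular}
\end{center}

We use three restrictions on the profile $(u_v)_{v\in V}$.

\begin{description}
\item[Single-peaked preferences.] The items can be ordered so that each $u_v$ is nondecreasing up to some item and nondecreasing from there on.
\item[Single-crossing preferences.] Each voter's ties can be broken, and the voters can be ordered, so that for all items $a,b$ the voters preferring $b$ to $a$ are consecutive.
\item[Monotone preferences.] The items can be ordered so that each $u_v$ is nondecreasing or nonincreasing.
\end{description}

A monotone profile is single-peaked, with all peaks at the two ends. It is also single-crossing: break ties so that each voter ranks the items in the given order or in its reverse, and list the voters of the first kind before the others.

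\section{Related Work}\label{sec:related}

To our knowledge, the reduction in~\cite[Section~4.4]{FSTW} is the only earlier proof of the main theorem. We take from it the use of exact cover, of two items per set, and of opposing monotone step functions that give every item the same total utility.

That Nash welfare gives groups shares proportional to their sizes is well known; see \cite[Example~2]{FSTW}. Garg, Kulkarni, and Murhekar~\cite[Section~3]{GKM} turn this into a gadget when reducing public goods to public decisions. They force a cardinality to equal $k$ with two opposing groups, using that $x^k(m-x)^{m-k}$ is largest at $x=k$, and they bound the loss from missing $k$. Lemma~\ref{lem:equations} applies this device to a whole system of equations. The new step is to combine it with the prefix equations of Theorem~\ref{thm:main}, which replace the mirrored construction.

Gupta, Jain, and Seetharaman~\cite{GJS} continue the study of multiagent knapsack for objectives other than Nash welfare. Our convention for ties is known as \emph{possibly single-crossing}; see Elkind et al.~\cite{EFLO} and the survey~\cite[Section~8.1]{ELP}. The items in Theorem~\ref{thm:wone} come from the standard reduction of \textsc{Clique} to \textsc{Grid Tiling}~\cite{Cyg}.

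\section{Computing Fair Knapsacks}

In all our reductions every item costs one, so a knapsack is a set of at most $B$ items.

\subsection{Fair Knapsack on Monotone Profiles}\label{sec:main}

We first show how voters enforce equations.

\begin{lemma}\label{lem:equations}
Let $d\geq 1$, and consider a nonempty system of equations $f(S)=t$, each with $f\colon A\to\{0,\ldots,d\}$ and $t\in\{0,\ldots,dB\}$. For each equation put $\bar f(a)=d-f(a)$ and $\bar t=dB-t$, and create
\[
1+t \text{ voters with utility function } f,\qquad
1+\bar t \text{ voters with utility function } \bar f.
\]
Let $W$ be the product of $(1+t)^{1+t}(1+\bar t\,)^{1+\bar t}$ over all equations. Then a knapsack $S$ has $\fair(S)\geq W$ if and only if $|S|=B$ and $S$ satisfies every equation.
\end{lemma}

\begin{proof}
The ratio $\fair(S)/W$ is the product, over all equations, of
\[
\rho=\left(\frac{1+f(S)}{1+t}\right)^{1+t}\left(\frac{1+\bar f(S)}{1+\bar t}\right)^{1+\bar t}.
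\]
Each $\rho$ is a product of $2+dB$ positive numbers whose sum is $2+f(S)+\bar f(S)=2+d|S|\leq 2+dB$. By the AM--GM inequality, $\rho\leq 1$, with equality exactly when all these numbers are $1$, that is, when $f(S)=t$ and $|S|=B$.
\end{proof}

\begin{theorem}\label{thm:main}
\fknap{} is $\np$-hard for unit costs and utilities in $\{0,1,2,3\}$, even on monotone (hence single-peaked and single-crossing) profiles.
\end{theorem}

\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets}: given three-element subsets $F_1,\ldots,F_B$ of a set $U$, decide whether some of them partition $U$. This is $\np$-hard even if every element lies in at most three sets~\cite[problem~SP2]{GJ}, which we assume.

Take the items $1,\ldots,2B$ and the budget $B$. Let $p_j$ be the indicator function of $[j]$, so that $p_j(S)=|S\cap[j]|$. Consider the equations
\begin{align}
p_{2i}(S)&=i &&\text{for } i\in[B],\label{eq:pair}\\
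\sum_{i:\,e\in F_i}p_{2i-1}(S)&=1+\sum_{i:\,e\in F_i}(i-1) &&\text{for } e\in U.\label{eq:element}
\end{align}
Equations~\eqref{eq:pair} say that $S$ has exactly one item from each pair $\{2i-1,2i\}$; in particular, $|S|=B$. For such an $S$, call $F_i$ \emph{chosen} if $2i-1\in S$. Every subfamily arises in this way. Now $p_{2i-1}(S)$ is $i$ if $F_i$ is chosen and $i-1$ otherwise, so~\eqref{eq:element} says that $e$ lies in exactly one chosen set. Thus the system has a solution if and only if there is an exact cover.

Each left-hand side is a sum of at most three functions $p_j$, so it is given by a nonincreasing function $f\colon[2B]\to\{0,1,2,3\}$. Each right-hand side lies between $0$ and $3B$. Hence Lemma~\ref{lem:equations} with $d=3$ yields an equivalent instance of \fknap{} with a monotone profile. It has $(3B+2)(B+|U|)$ voters, and it can be computed, together with $W$, in polynomial time.
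\end{proof}

\begin{example}
Let $B=5$ and let $e$ lie in $F_1$, $F_2$, and $F_4$. Its equation is $p_1(S)+p_3(S)+p_7(S)=5$. It is enforced by six voters with utilities $(3,2,2,1,1,1,1,0,0,0)$ and eleven voters with utilities $(0,1,1,2,2,2,2,3,3,3)$.
\end{example}

\subsection{Fair Knapsack with Three Utility Values}

To save one more value, we use only two prefixes per equation and count the violated equations.

\begin{theorem}\label{thm:two}
Theorem~\ref{thm:main} also holds with utilities in $\{0,1,2\}$.
\end{theorem}

\begin{proof}
We reduce from the $\np$-hard problem \textsc{Max-Cut}~\cite{GJSt}: given a simple graph with $h$ vertices and at least one edge, and an integer $0\leq k<h^2$, decide whether some bipartition of the vertices leaves at most $k$ edges uncut.

Let $B=2h^2$, take the items $1,\ldots,2B$, and name the vertices $h^2+1,\ldots,h^2+h$. Take $k+1$ copies of each equation~\eqref{eq:pair} and, for each edge $\{i,j\}$, the equation
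\begin{equation}\label{eq:edge}
p_{2i-1}(S)+p_{2j-1}(S)=i+j-1.
\end{equation}
A solution $S$ of~\eqref{eq:pair} splits the vertices $i$ according to whether $2i-1\in S$, and every bipartition arises in this way. Equation~\eqref{eq:edge} then holds if the edge is cut and is off by one otherwise. Define the voters, $W$, and the ratios $\rho$ as in Lemma~\ref{lem:equations}, with $d=2$. The profile is monotone.

Suppose $|S|=B$, and put $N=B+1$. For an equation $f(S)=t$, let $s=t-B$ and $\delta=f(S)-t$. Then
\begin{align*}
-\ln\rho&=-(N+s)\ln\Bigl(1+\frac{\delta}{N+s}\Bigr)-(N-s)\ln\Bigl(1-\frac{\delta}{N-s}\Bigr)\\
&=\int_0^{\delta}\frac{2Ny}{N^2-(s+y)^2}\,dy,
\end{align*}
as differentiation in $\delta$ shows. The denominator is positive, since $|s|$ and $|s+\delta|$ are at most $B$. Thus $-\ln\rho\geq\delta^2/N$ for every equation.

Let $\lambda\leq 1$ be the least value of $\rho$ over all equations~\eqref{eq:edge} and $\delta=\pm1$. This rational number can be computed in polynomial time. In these cases $|s+y|\leq 2h$ throughout the integral, so
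\[
-k\ln\lambda\leq\frac{kN}{N^2-4h^2}<\frac{k+1}{N},
\]
where the last step uses $4h^2(k+1)\leq 4h^4<N^2$. We ask for Nash welfare at least $\lceil\lambda^kW\rceil$.

($\Rightarrow$) A bipartition with at most $k$ uncut edges gives a knapsack for which at most $k$ ratios $\rho$ differ from $1$, each being at least $\lambda$. Its welfare reaches the threshold.

($\Leftarrow$) Let $S$ reach the threshold. Adding items does not lower the welfare, so assume $|S|=B$. The numbers $-\ln\rho$ sum to less than $(k+1)/N$, so at most $k$ equations are violated, counting copies. Hence $S$ satisfies~\eqref{eq:pair}, and its bipartition leaves at most $k$ edges uncut.
\end{proof}

\subsection{Fair Knapsack with Few Voters}

If all right-hand sides are zero, then two voters per equation suffice. This gives the parameterized result of~\cite[Section~4.3]{FSTW}. As in the original proof, pairs of complementary voters compare vertex numbers.

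\begin{theorem}\label{thm:wone}
\fknap{} is $\wone$-hard for the parameter $n+B$, even with unit costs and with the utilities and the budget in unary.
\end{theorem}

\begin{proof}
We reduce from \textsc{Clique}: given a simple graph $G$ on $[h]$ and $k\in[h]$, decide whether $G$ has $k$ pairwise adjacent vertices. This is $\np$-hard, and $\wone$-hard for the parameter $k$~\cite{GJ,Cyg}.

The items are the tuples $(i,j,x,y)\in[k]^2\times[h]^2$ such that $x=y$ if $i=j$, and $\{x,y\}$ is an edge if $i\neq j$. We call $(i,j)$ the \emph{cell} of the item. Let $C_{ij}(S)$ be the number of items of $S$ in cell $(i,j)$, and let $X_{ij}(S)$ and $Y_{ij}(S)$ be the sums of their $x$- and $y$-entries. Put $B=k^2$ and require, for all $i,j\in[k]$,
\[
C_{ij}(S)=C_{11}(S),\qquad X_{ij}(S)=X_{ii}(S),\qquad Y_{ij}(S)=Y_{jj}(S).
\]
For $|S|=B$, the first equations say that $S$ has one item per cell. The others then say that $S=\{(i,j,x_i,x_j)\mid i,j\in[k]\}$ for some $x_1,\ldots,x_k$. Such a set of items exists if and only if $G$ has a clique of size $k$.

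Write each equation as $g(S)=0$, where $|g(a)|\leq L:=h$ for all items $a$. For each equation create two voters, with utilities $L+g(a)$ and $L-g(a)$. Together they contribute to $\fair(S)$ the positive factor
\[
(1+L|S|)^2-g(S)^2\leq(1+LB)^2,
\]
with equality exactly when $|S|=B$ and $g(S)=0$. There are $n=6k^2$ voters, and welfare $(1+LB)^n$ can be reached if and only if the clique exists.
\end{proof}

\subsection{Fair Knapsack without Tie-Breaking}

Call a profile \emph{literally single-crossing} if the voters can be ordered so that, for all items $a,b$, the voters $v$ with $u_v(b)\geq u_v(a)$ are consecutive. This is the condition printed in~\cite{FSTW}.

\begin{proposition}\label{prop:ties}
For each fixed $d$, \fknap{} is solvable in polynomial time on literally single-crossing profiles with utilities in $\{0,\ldots,d\}$.
\end{proposition}

\begin{proof}
Suppose that the first and the last voter are both indifferent between $a$ and $b$. Then the blocks $\{v\mid u_v(b)\geq u_v(a)\}$ and $\{v\mid u_v(a)\geq u_v(b)\}$ contain both of these voters, so all voters are indifferent between $a$ and $b$. Hence there are at most $(d+1)^2$ distinct vectors $(u_v(a))_{v\in V}$. Try all choices of how many items to take with each vector, always taking the cheapest ones. There are at most $(m+1)^{(d+1)^2}$ choices.
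\end{proof}

The items in~\cite[Section~4.4]{FSTW} have pairwise distinct utility vectors, so those instances are not literally single-crossing once they have more than $49$ items. With larger utilities we can avoid ties altogether. The two conventions then agree.

\begin{proposition}\label{prop:noties}
With unit costs and unary utilities, \fknap{} is $\np$-hard, and $\wone$-hard for the parameter $n+B$, even on monotone profiles without ties.
\end{proposition}

\begin{proof}
Give the $m$ items from the proof of Theorem~\ref{thm:wone} distinct positions $\pi(a)\in[m]$. Add a new cell with $k^2m$ items at positions $-1,\ldots,-k^2m$, on which all $C_{ij}$, $X_{ij}$, and $Y_{ij}$ vanish. Let $C_*(S)$ count the new items in $S$. Raise the budget to $B=k^2+1$ and add the equations $C_*(S)=C_{11}(S)$ and $\pi(S)=0$. A solution of size $B$ consists of an old solution and one new item. Conversely, the positions of an old solution sum to a number in $[k^2m]$, so some new item completes it.

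Keep the equation $\pi(S)=0$, and in every other equation $g(S)=0$ replace $g$ by $g+(2h+1)\pi$. The solutions do not change. Since $|g(a)|\leq h$, all left-hand sides are now strictly increasing in the position. Create two voters per equation as before, with $L=h+(2h+1)k^2m$, and ask for welfare $(1+LB)^n$. All $n=6k^2+4$ voters have strictly monotone utilities, and the reduction takes polynomial time.
\end{proof}

\section{Conclusion}

The hardness of computing a fair knapsack on restricted domains rests on two facts: opposing groups of voters can enforce a linear equation, and exact cover is a system of equations in prefix counts. The price of the simpler argument is a quadratic, rather than linear, number of voters. Our reductions concern exact optimization, and they leave open how well the Nash welfare can be approximated on these domains.

\end{document}
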